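\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\KA}{\mathit{KA}}
\newcommand{\zp}{\mathbf{0}'}
\let\ge=\geqslant
\let\le=\leqslant
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Limit complexities and simple conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note simplifies the proof of Vereshchagin's formula
$\limsup_n C(x|n)=C^{\zp}(x)+O(1)$. Bienvenu, Muchnik, Shen and
Vereshchagin derived it from a step-by-step construction with oracle
$\zp$, and also from the low basis theorem. Neither is needed. Instead
of testing the inequality $C(x|n)<k$ for all $n\ge N$, we test it only
for the finitely many $n\ge N$ that have complexity at most about~$N$.
The oracle can do this, and a two-sentence induction shows that fewer
than $2^k$ strings ever pass the test.

As a consequence we get a formula for $C^{\zp}$ with a finite maximum
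in place of the infinite supremum. The same proof gives a general
covering theorem, from which the known results on prefix complexity,
a priori complexity and effectively open sets follow.
\end{abstract}

\section{Plain complexity}

Binary strings are identified with natural numbers in the usual way.
We write $C(x)$ for the plain Kolmogorov complexity of $x$, $C(x|n)$
for its complexity with condition $n$, and $C^{\zp}(x)$ for its
complexity with the halting problem $\zp$ as an oracle. Only the
definitions of these functions (see~\cite{suv}) are needed. The number
of elements of a set $F$ is denoted by $\#F$.

The theorem below is due to Vereshchagin~\cite{ver} and is Theorem~1
of~\cite{bmsv}.

\begin{theorem}\label{plain}
$$
\limsup_{n\to\infty} C(x|n)=C^{\zp}(x)+O(1).
$$
\end{theorem}

\begin{proof}
The inequality $\le$ is routine. Given $n$, run a shortest
$\zp$-description of $x$, answering its queries according to the first
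$n$ steps of the enumeration of~$\zp$. The true computation makes
finitely many queries, so for all large $n$ the output is~$x$.

For the inequality $\ge$, take a number $k$ and put
$U_n=\{u\mid C(u|n)<k\}$. These sets can be enumerated given $k$
and~$n$, and $\#U_n<2^k$. There is a constant~$c$, independent of $k$
and $N$, such that the finite sets
$$
T_N=\{n\ge N\mid C(n|k)\le N+c\}
$$
have the following property:
\begin{itemize}
\item[$(*)$] \emph{if $F\subseteq\{0,\ldots,N-1\}$ and
$\#(F\cup U_n)\ge 2^k$ for some $n\ge N$, then this also holds for
some $n\in T_N$.}
\end{itemize}
Indeed, given $k$, the $N$-bit characteristic string of $F$ is a
description of such an~$n$: enumerate $U_N,U_{N+1},\ldots$ in parallel
until one is found.

Now let
$$
A_N=\{u<N\mid u\in U_n\text{ for all }n\in T_N\},
\qquad A=\bigcup_N A_N.
$$
The oracle $\zp$ can compute the complete list of elements of $T_N$
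and can decide whether $u\in U_n$. So $A$ is $\zp$-enumerable,
uniformly in~$k$. By induction on $N$,
\begin{equation}\label{inv}
\#(A_0\cup\ldots\cup A_N\cup U_n)<2^k\quad\text{for all }n\ge N.
\end{equation}
For $N=0$ this holds because $A_0$ is empty. For $N>0$ it is enough,
by $(*)$, to consider $n\in T_N$; but then $A_N\subseteq U_n$, and
\eqref{inv} is the induction hypothesis.

Thus $\#A<2^k$. Every element of $A$ has a $\zp$-description of
length~$k$, namely its position in the enumeration of $A$ written with
exactly $k$ bits (the length tells us~$k$). If $x\in U_n$ for all
large $n$, then $x\in A_N$ for all large $N$, and so
$C^{\zp}(x)\le k+O(1)$. It remains to take $k=\limsup_n C(x|n)+1$.
\end{proof}

Let us compare this with the two proofs in~\cite{bmsv}. We share with
them the easy inequality and the plan for the hard one, which is to
cover the set $\liminf_n U_n=\bigcup_N\bigcap_{n\ge N}U_n$ by a
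$\zp$-enumerable set with fewer than $2^k$ elements. One of those
proofs gets the cover from the low basis theorem, following an idea
of~\cite{nst}.

The other is the simplest earlier proof known to us; it is repeated
in~\cite{oncemore} and adapted in~\cite{dlnt}. It goes through all
pairs $(u,N)$ and inserts $u$ into $U_N,U_{N+1},\ldots$ whenever the
oracle confirms that no set becomes too large. Each question concerns
the sets as changed by all earlier answers. So one has to define the
insertion and its test, check that the changed family remains
enumerable by an algorithm that the oracle can find, and check that no
element of the $\liminf$ is refused forever.

These steps are absent above. No set is changed, and each $A_N$ is
given by a formula that does not mention the others. The formula for
$A$ is just the definition of $\liminf_n U_n$ with fewer values of
$n$, so both the covering property and $\zp$-enumerability can be read
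off from it. Inequality~\eqref{inv} is the invariant that the process
in~\cite{bmsv} enforces by its tests; here it holds without being
enforced. The price is $(*)$, an instance of the standard observation
that the first object found by a search is no more complex than the
input of the search.

Covers made of finite intersections of the $U_n$ were used before, for
open sets, in Bauwens' proof of Conidis' theorem
(see~\cite{bauwens,oncemore}). There each intersection is obtained by
repeated trimming and depends on the previous ones. What seems to be
new here is that the indices can be prescribed in advance by a bound
on their complexity. This also gives an explicit formula, whose
right-hand side is visibly upper semicomputable with oracle~$\zp$.
(The maximum of the empty set is taken to be~$0$.)

\begin{theorem}\label{finite}
$$
C^{\zp}(x)=\min_{N>x}\,\max\{C(x|n)\mid n\ge N,\ C(n)\le 2N\}+O(1).
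$$
\end{theorem}

\begin{proof}
Denote the minimum by $g(x)$. Taking $N$ large, we get
$g(x)\le\limsup_n C(x|n)\le C^{\zp}(x)+O(1)$. Conversely, let the
minimum be attained at~$N$, and let $k=g(x)+1$. Every $n\in T_N$ has
$C(n)\le N+k+O(1)$: put $1^k0$ in front of its conditional
description. Since $k\le\log_2(x+1)+O(1)$ and $x<N$, this bound is at
most $2N$, except for finitely many $x$ that affect only the constant.
Hence $x\in A_N$ and $C^{\zp}(x)\le k+O(1)$.
\end{proof}

\section{Prefix and a priori complexity}

The induction used very little about cardinality. Suppose that an
enumerable family of finite subsets of $\mathbb{N}$, each given by the
list of its elements, is declared \emph{forbidden}. Call a set
\emph{small} if it has no forbidden subset. In the previous section
the forbidden sets were those with $2^k$ elements.

\begin{theorem}\label{cover}
If $U_0,U_1,\ldots$ are uniformly enumerable small sets, then
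$\liminf_n U_n$ is contained in a small $\zp$-enumerable set $A$. The
enumeration of $A$ is uniform in a program $e$ that enumerates the
$U_n$ and the forbidden sets.
\end{theorem}

\begin{proof}
Define $T_N$, $A_N$ and $A$ as before, with $e$ in place of~$k$. The
relation ``$F\cup U_n$ is not small'' is enumerable given $e$, so for
a suitable constant $c$ property $(*)$ holds for this relation. The
same induction shows that $A_0\cup\ldots\cup A_N\cup U_n$ is small for
all $n\ge N$. A forbidden subset of $A$ would lie in some
$A_0\cup\ldots\cup A_N$, so $A$ is small. As before, $A$ is uniformly
$\zp$-enumerable and contains $\liminf_n U_n$.
\end{proof}

A non-negative function $a$ on strings is a \emph{discrete
semimeasure} if $\sum_x a(x)\le 1$. It is a \emph{tree semimeasure} if
its value on the empty string is at most $1$ and
$a(x)\ge a(x0)+a(x1)$ for all~$x$. Among the lower semicomputable
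semimeasures of each kind there is a largest one, up to a constant
factor. Its negative binary logarithm is, up to $O(1)$, the prefix
complexity $K$ in the discrete case and the a priori complexity $\KA$
in the tree case. This remains true with conditions and with
oracles~\cite{suv}. The next statement combines Theorems~2, 3 and~5
of~\cite{bmsv}.

\begin{theorem}\label{prefix}
\begin{align*}
\limsup_{n\to\infty}K(x|n)&=K^{\zp}(x)+O(1),\\
\limsup_{n\to\infty}\KA(x|n)&=\KA^{\zp}(x)+O(1).
\end{align*}
\end{theorem}

\begin{proof}
The usual construction of the largest semimeasure gives a single
machine that, for every oracle $X$, approximates from below a largest
$X$-lower semicomputable semimeasure $a^X$. Let $X_n$ be the part of
$\zp$ enumerated in $n$ steps. The semimeasures $a^{X_n}$ are
uniformly lower semicomputable, and
$\liminf_n a^{X_n}(x)\ge a^{\zp}(x)$ because each approximation uses
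finitely many queries. This proves both inequalities~$\le$.

For the converse, let $a_n$ be uniformly lower semicomputable
semimeasures of one of the two kinds. We must bound $\liminf_n a_n$ by
a $\zp$-lower semicomputable semimeasure of that kind. Let $U_n$
consist of (the codes of) the pairs $(x,r)$ with $r$ rational and
$0<r<a_n(x)$. Forbid the set $\{(x_1,r_1),\ldots,(x_s,r_s)\}$ if
$r_1+\ldots+r_s>1$ and the $x_i$ are distinct; in the tree case
require also that none of them be a prefix of another. All $U_n$ are
small. Take $A$ from Theorem~\ref{cover} and put
$$
f(x)=\sup\{r\mid (x,r)\in A\},
$$
where $\sup\varnothing=0$. Then $f$ is $\zp$-lower semicomputable and
$f\ge\liminf_n a_n$. In the discrete case $\sum_x f(x)\le 1$, since
$A$ is small, and we are done.

In the tree case the sum of $f$ over any prefix-free set is at
most~$1$. Let $a(x)$ be the supremum of $\sum_{y\in P}f(y)$ over all
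finite prefix-free sets $P$ of extensions of $x$, including $P=\{x\}$.
Then $a$ is a $\zp$-lower semicomputable tree semimeasure and
$a\ge f$.
\end{proof}

For a partial computable function $h$, the second half of this proof
applies to $a_n(x)=\#\{i<n\mid h(i)=x\}/n$, where $n\ge 1$. This gives
the bound on limit frequencies in~\cite[Theorem~4]{bmsv}.

\section{Effectively open sets}

Let $\mu$ be the uniform measure on infinite binary sequences. An
\emph{interval} consists of all sequences with a given prefix, and an
\emph{effectively open} set is the union of an enumerable family of
intervals. The statement below was left open in~\cite{bmsv}, where two
weaker forms were obtained, and was proved by Conidis~\cite{conidis}.
It also follows from Theorem~\ref{cover}. We take the shape of the
cover from~\cite{bauwens,oncemore}, and do not claim that this
deduction is shorter than the direct proof given there.

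\begin{theorem}[\cite{conidis}]\label{open}
Let $0<\varepsilon<\varepsilon'$ be rational, and let $U_0,U_1,\ldots$
be uniformly effectively open sets with $\mu(U_n)\le\varepsilon$.
From these data one can effectively find a $\zp$-effectively open set
$V\supseteq\liminf_n U_n$ with $\mu(V)\le\varepsilon'$.
\end{theorem}

\begin{proof}
Put $\delta=(\varepsilon'-\varepsilon)/2$ and
$\delta_j=\delta/2^{j+1}$ for $j\ge 0$. Consider pairs $(j,G)$, where
$G$ is a finite union of intervals. The sets
$$
W_n=\{(j,G)\mid \mu(G\setminus U_n)<\delta_j\}
$$
are uniformly enumerable. Forbid a finite set of pairs if their first
components are distinct and the union of their second components has
measure greater than $\varepsilon+\delta$. All $W_n$ are small; let
$A$ be the cover of $\liminf_n W_n$ given by Theorem~\ref{cover}.

Write $U_{j,l}=U_j\cap\ldots\cap U_l$. For each $j$, use $\zp$ to
search for $l\ge j$ and $G$ such that
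$$
(j,G)\in A\quad\text{and}\quad\mu(U_{j,l}\setminus G)\le\delta_j.
$$
(The negation of the second condition is enumerable, so $\zp$ decides
it.) The search succeeds. Indeed, for large $l$ the set
$U_{j,l}\setminus\bigcap_{n\ge j}U_n$ has measure less
than~$\delta_j$. Then every finite union of intervals
$G\subseteq U_{j,l}$ has $(j,G)\in W_n$ for all $n\ge j$, and some
such $G$ satisfies the second condition.

Let $l_j$ and $G_j$ be the values found. The set
$V=\bigcup_j U_{j,l_j}$ is $\zp$-effectively open and contains
$\liminf_n U_n$. Since $A$ is small,
$\mu(\bigcup_j G_j)\le\varepsilon+\delta$, and therefore
$\mu(V)\le\varepsilon+2\delta=\varepsilon'$.
\end{proof}

\textbf{Remark.} As in~\cite{bmsv}, let $U_n$ consist of the sequences
whose $n$-bit prefix has plain complexity less than $n-d$, so that
$\mu(U_n)\le 2^{-d}$. Applying Theorem~\ref{open} for every $d$, we see
that a sequence that is Martin-L\"of random relative to $\zp$ has, for
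some $d$ and infinitely many $n$, an $n$-bit prefix of complexity at
least $n-d$. This is the harder half of the $2$-randomness criterion
of Miller~\cite{miller} and of Nies, Stephan and Terwijn~\cite{nst}.

\end{document}
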